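\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\nab}{\nabla}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}

\title{Entropy solutions with measure data for Coulomb repulsion\\ with nonlinear mobility}
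\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the conservation law $\p_tu-\div(u^m\nab\g\ast u)=0$ on the torus, where $\g$ is the Coulomb kernel. Chodron de Courcel and Elbar constructed entropy solutions for bounded data, assumed positive when $m<1$. We construct them for all $m>0$ and in every dimension, starting from any nonnegative measure whose singular part lives on a set of zero Riesz $(d-1)$-capacity. This includes all integrable data, point masses and measures on hypersurfaces. The proof gives strong compactness of the vanishing viscosity approximation, and we show that the capacity threshold is sharp for this property. We also obtain existence for systems of several populations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

We are interested in a population whose members repel each other through a Coulomb force, with a mobility that is a power $m>0$ of the density. On the torus $\T^d=\R^d/\mathbb Z^d$, the model reads
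\begin{equation}\label{eq:PDE}
\begin{cases}
\p_tu-\div(u^m\nab\g\ast u)=0,\quad (t,x)\in(0,\infty)\times\T^d,\\
u|_{t=0}=\mu,
\end{cases}
\end{equation}
where $-\Delta\g=\delta_0-1$ and $\int\g=0$. We write $\bar u:=\mu(\T^d)$ for the mass and $E:=-\nab\g\ast u$ for the field, so that $\div E=u-\bar u$.

Repulsion flattens the peaks of the density: smooth solutions satisfy $u\le\bar u+(mt)^{-1/m}$, whatever their initial value. It is therefore natural to take for $\mu$ a finite measure. When $m=1$, weak convergence of approximate solutions is enough to pass to the limit. When $m\ne1$, strong convergence is needed. However, the flux $u^mE$ is nonlinear only in the direction of $E$, so that oscillations across the field lines may survive if $d\ge2$. The known compactness arguments propagate the strong compactness of the initial data, and a singular measure provides none.

\subsection{Related works}

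The case $m=1$ comes from vortex models in superconductivity, and measure data are well understood there \cite{LZ,SV}. For $m\neq1$, Carrillo, G\'omez-Castro and V\'azquez \cite{CGV1,CGV2} treat radial solutions in $\R^d$ through a Hamilton--Jacobi equation for the mass.

The closest work is that of Chodron de Courcel and Elbar \cite{CE}. Without symmetry, they prove the existence of entropy solutions of \eqref{eq:PDE} for data $u_0\in L^\infty(\T^d)$, with $u_0>0$ if $m<1$ \cite[Theorem 1.2]{CE}. They use the compactness criterion of \cite{BJ}, and their estimate requires a positive lower bound when $m<1$. They leave open the construction of solutions without this bound, as well as existence for two populations when $m<1$.

For the hyperbolic Keller--Segel model, Perthame and Dalibard \cite{PD} obtain compactness by showing that oscillations cannot appear if they are absent initially. This idea goes back to \cite{DP}, and our treatment of the absolutely continuous part of $\mu$ follows it. For local conservation laws, measure data are classical on the line \cite{LiuP} and much more delicate in several dimensions \cite{Se}.

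\subsection{Main results}

Throughout, $\mu\ne0$ is a finite nonnegative measure on $\T^d$, with Lebesgue decomposition $\mu=u_0\,dx+\mu_{\rm s}$. We use the definition of \cite{CE}, except that solutions may be unbounded near $t=0$.

\begin{mydef}\label{def:sol}
A function $u\ge0$ is an entropy solution of \eqref{eq:PDE} if
\begin{enumerate}
\item $u\in L^\infty((\tau,\infty)\times\T^d)$ and $u,\,u^mE\in L^1((0,\tau)\times\T^d)$ for every $\tau>0$,
\item for every $\varphi\in C^1_c([0,\infty)\times\T^d)$,
\[
\int_0^\infty\!\!\int_{\T^d}(u\,\p_t\varphi+u^mE\cdot\nab\varphi)\,dx\,dt+\int_{\T^d}\varphi(0,\cdot)\,d\mu=0,
\]
\item for every convex $\eta\in C^2$, with $q'(\xi)=m\xi^{m-1}\eta'(\xi)$,
\begin{equation}\label{eq:entropy}
\p_t\eta(u)+\div(q(u)E)+\big(\eta'(u)u^m-q(u)\big)\div E\le0\quad\text{in }\mathcal D'((0,\infty)\times\T^d).
\end{equation}
\end{enumerate}
\end{mydef}

We introduce the energy and, for $d\ge2$, the Riesz potential
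\[
\mathcal E[\mu]:=\frac12\|\nab\g\ast\mu\|_{L^2}^2\in[0,\infty],\qquad I\mu(x):=\int_{\T^d}\frac{d\mu(z)}{|x-z|^{d-1}}.
\]

\begin{thm}[Existence of entropy solutions]\label{thm:existence}
Let $d\ge1$ and $m>0$. If $d\ge2$ and $m\ne1$, assume that
\begin{equation}\label{eq:H}
I\mu(x)=+\infty\quad\text{for $\mu_{\rm s}$-a.e. }x.
\end{equation}
Then \eqref{eq:PDE} has an entropy solution $u$, weakly-$*$ continuous on $[0,\infty)$ with values in measures. It has the following properties, for all $t>0$.
\begin{enumerate}
\item (mass and regularization) $\int u(t)\,dx=\bar u$ and $u(t)\le\bar u+(mt)^{-1/m}$.
\item (integrable data) If $\mu_{\rm s}=0$, then $\|u(t)\|_{L^p}\le\|u_0\|_{L^p}$ for $1\le p\le\infty$, and $u(\tau)\to u_0$ in $L^1$ as $\tau\to0$.
\item (energy identity) $\displaystyle\mathcal E[u(t)]+\int_0^t\!\int_{\T^d}u^m|E|^2\,dx\,d\tau=\mathcal E[\mu]$.
\item (lower barrier) If $m<1$, then $u(t)\ge\Phi(t)>0$, where $\displaystyle\int_0^{\Phi(t)}\frac{d\xi}{\xi^m(\bar u-\xi)}=t$.
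\end{enumerate}
\end{thm}

\begin{remark}
Condition \eqref{eq:H} is void for $L^1$ data, which need not be positive. It holds whenever $\mu_{\rm s}$ is carried by a set of zero $(d-1)$-capacity, that is, a Borel set carrying no measure $\rho\neq0$, $\rho\ge0$, with $\int I\rho\,d\rho<\infty$. Indeed, the restriction of $\mu_{\rm s}$ to $\{I\mu\le L\}$ would otherwise be such a measure for large $L$. Borel sets of $\sigma$-finite $\mathcal H^{d-1}$ measure have zero capacity \cite[Theorem 8.7]{Ma}. Thus $\mu_{\rm s}$ may be any combination of atoms, measures on hypersurfaces, and measures on sets of dimension less than $d-1$.
\end{remark}

The solution is a limit of solutions to
\begin{equation}\label{eq:visc}
\p_tu_n+\div(u_n^mE_n)=\ep_n\Delta u_n,\qquad E_n=-\nab\g\ast u_n,\qquad u_n|_{t=0}=u_{0,n},
\end{equation}
where $1\ge\ep_n\to0$ and the $u_{0,n}$ are smooth, positive and of mass $\bar u$. We call $(u_n)$ an \emph{approximation} if $u_{0,n}\rightharpoonup\mu$ weakly-$*$. We call it \emph{admissible} if in addition $u_{0,n}\to u_0$ in measure. For example, $u_{0,n}=e^{\Delta/n}\mu$ gives an admissible approximation. The next result holds for every $\mu$.

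\begin{thm}[Compactness]\label{thm:compactness}
Let $(u_n)$ be an admissible approximation. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ for all $t>0$. If $d\ge2$, then for all $T>0$,
\[
\lim_{n\to\infty}\int_0^T\|u_n-u\|_{L^1}\,dt\le2T\,\mu_{\rm s}(\{I\mu<\infty\}).
\]
If $d=1$ and $m\ne1$, this limit is zero.
\end{thm}

To test \eqref{eq:H}, let $\rho$ be a singular probability measure on $\T$ and let $\mu=\rho(dx_1)\,dx_2\cdots dx_d$. Then $I\mu$ is comparable to the logarithmic potential of $\rho$. So Theorem \ref{thm:compactness} gives strong compactness if this potential is infinite $\rho$-a.e. Compactness fails as soon as the potential is $\rho$-integrable.

\begin{thm}[Persistence of oscillations]\label{thm:sharp}
Let $d\ge2$, $m\ne1$, and let $\mu$ be as above, with
\begin{equation}\label{eq:logenergy}
\iint\log\frac1{|x-x'|}\,d\rho(x)\,d\rho(x')<\infty.
\end{equation}
Then there is an admissible approximation none of whose weak limit points is a weak solution of \eqref{eq:PDE}.
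\end{thm}

Consequently, given a compact null set $S\subset\T$, compactness holds for all such $\mu$ carried by $S\times\T^{d-1}$ if and only if $S$ has zero logarithmic capacity. Taking Cantor measures, we see that it fails on sets of any dimension in $(d-1,d)$.

Our method also answers the existence question of \cite[Section 1.4]{CE} for systems.

\begin{thm}[Several populations]\label{thm:system}
Let $m_1,\dots,m_N>0$, and let $u_{1,0},\dots,u_{N,0}\in L^\infty(\T^d)$ be nonnegative. The system
\[
\p_tu_i+\div(u_i^{m_i}E)=0,\qquad E=-\nab\g\ast(u_1+\dots+u_N),\qquad u_i|_{t=0}=u_{i,0}
\]
has a bounded nonnegative global weak solution, and each $u_i$ satisfies \eqref{eq:entropy} with $m=m_i$.
\end{thm}

Let us describe the proof of Theorem \ref{thm:compactness}. We measure oscillations by the mean distance $2D$ of the Young measure to its median. Rearranging the Young measure, we find that $\p_tD+\div(JE)\le0$, where $D\in L^{m+1}$ and $J\in L^{1+1/m}$ \emph{up to $t=0$}. This integrability is a consequence of repulsion, and it fails in general for $u$ itself. We then show that it prevents $D$ from issuing from the set $\{I\mu=\infty\}$, although the field may be unbounded near that set.

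Several tools are borrowed. Quantiles of measure-valued solutions appear in \cite{Pa}, and our inequality \eqref{eq:quantile} is a pointwise analogue of the rearrangement inequality of \cite[Section 4]{CE}. Removability by capacitary test functions is classical for parabolic equations with absorption \cite{BP}. Our test function is modelled on the trace method of \cite{LP}. Section \ref{sec:sharp} uses an interaction functional of the kind found in \cite{GP}.

\subsection{Possible extensions}

We do not know whether Theorem \ref{thm:existence} holds without \eqref{eq:H} when $d\ge2$ and $m\ne1$. Theorem \ref{thm:sharp} does not rule this out: its data depend on one variable, and so have a solution by the case $d=1$. It shows that a proof would have to select special approximations. We make no claim about uniqueness.

\medskip
\noindent\textbf{Notations.} We denote by $|x-z|$ the distance on $\T^d$, and recall that $|\nab\g(x)|\le C|x|^{1-d}$. Unless stated otherwise, $C$ depends only on $d$ and $m$. The scaling $u\mapsto\bar u^{-1}u(\bar u^{-m}t,x)$ allows us to assume $\bar u=1$ in Sections \ref{sec:osc}--\ref{sec:sharp}. We set
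\[
K(t):=1+(mt)^{-1/m},\qquad\beta:=\min(m,1),\qquad\al:=\beta/d,
\]
so that $\int_0^tK^{m-\al}\le Ct^{\al/m}$ for $t\le1$. Splitting the integral at a suitable radius gives
\begin{equation}\label{eq:riesz}
\int_{\T^d}|f(z)|\,|x-z|^{1-d}\,dz\le C\|f\|_{L^\infty}^{1-1/d}\|f\|_{L^1}^{1/d}.
\end{equation}

\section{Oscillations of approximate solutions}\label{sec:osc}

\subsection{Viscous approximation}

We first collect the basic bounds, most of which are in \cite{CE}.

\begin{prop}\label{prop:bounds}
Problem \eqref{eq:visc} has a unique global smooth solution. It has mass one, and:
\begin{enumerate}[label=\roman*.]
\item $\min u_{0,n}\le u_n\le\max u_{0,n}$, $u_n(t)\le K(t)$, and $u_n(t)\ge\Phi(t)$ if $m<1$;
\item the $L^p$ norms and the energy of $u_n(t)$ are nonincreasing;
\item $\int u_n^m|E_n|\,dx\le CK(t)^{m-\al}$.
\end{enumerate}
\end{prop}

\begin{proof}
The equation can be written
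\begin{equation}\label{eq:nondiv}
\p_tu_n+mu_n^{m-1}E_n\cdot\nab u_n-\ep_n\Delta u_n=u_n^m(1-u_n).
\end{equation}
If the mobility is smoothly truncated outside the range of $u_{0,n}$, global well-posedness is standard. Comparison with the ODE $\dot\xi=\xi^m(1-\xi)$ shows that the truncation is inactive, and gives (i). Multiplying \eqref{eq:nondiv} by $\eta'(u_n)$, we get
\begin{equation}\label{eq:viscentropy}
\p_t\eta(u_n)+\div(q(u_n)E_n)+\big(\eta'(u_n)u_n^m-q(u_n)\big)(u_n-1)=\ep_n\Delta\eta(u_n)-\ep_n\eta''(u_n)|\nab u_n|^2.
\end{equation}
For convex $\eta$, the function $\eta'(\xi)\xi^m-q(\xi)$ is nondecreasing. Since $u_n-1$ has mean zero, $\int\eta(u_n)$ is nonincreasing. The derivative of the energy is $-\int u_n^m|E_n|^2-\ep_n\int(u_n-1)^2$. This proves (ii). Finally $\|u_n^m\|_{L^1}\le K^{m-\beta}$, and (iii) follows from Fubini's theorem and \eqref{eq:riesz} with $f=u_n^m$.
\end{proof}

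Taking $\eta(\xi)\to(\xi-\ka)_+$ in \eqref{eq:viscentropy}, we obtain for $\ka\ge0$
\begin{equation}\label{eq:kruzhkov}
\p_t(u_n-\ka)_++\div\big((u_n^m-\ka^m)_+E_n\big)+\ka^m\indic_{u_n>\ka}(u_n-1)\le\ep_n\Delta(u_n-\ka)_+.
\end{equation}

Let now $(u_n)$ be any approximation. By (iii), it is equicontinuous on $[0,T]$ with values in $C^2(\T^d)^*$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ for every $t\geq0$, where $u$ is weakly-$*$ continuous and $u(0)=\mu$. Since $\nab\g\in L^1$, we have $E_n\to E$ pointwise and locally boundedly for $t>0$. We may also assume that $u_n$ generates a Young measure $\nu_{t,x}$, supported in $[0,K(t)]$, with barycenter $u$. Set $\sigma:=\av{\nu,\xi^m}$. Then
\begin{equation}\label{eq:limit}
\p_tu+\div(\sigma E)=0,\qquad0\le\sigma\le K^{m-\beta}u^\beta,\qquad\int\sigma|E|\,dx\le CK^{m-\al}.
\end{equation}
As $\nab E=-\nab^2\g\ast u$ and $\p_tE=\nab\g\ast\div(\sigma E)$, Plancherel's theorem gives $E\in H^1_{\rm loc}((0,\infty)\times\T^d)$.

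\subsection{Decreasing rearrangement of the Young measure}

For $s\in(0,1)$, define the following functions of $(t,x)$:
\[
w_s:=\inf\{\ka\ge0:\nu((\ka,\infty))\le s\},\qquad k_s:=\int_0^sw_a\,da,\qquad j_s:=\int_0^sw_a^m\,da.
\]
The map $s\mapsto w_s$ is nonincreasing and right-continuous, and its law is $\nu$. In particular $k_s\ge su$. We also set $V:=w_{0+}=\max\supp\nu$.

\begin{prop}\label{prop:quantile}
For all $s\in(0,1)$ and $\la\ge1$, we have in $\mathcal D'((0,\infty)\times\T^d)$
\begin{gather}
\p_tk_s+\div(j_sE)+w_s^m(k_s-su)\le0,\label{eq:quantile}\\
\p_t\int_0^s(w_a-\la)_+\,da+\div\Big(E\int_0^s(w_a^m-\la^m)_+\,da\Big)\le s\la^m\indic_{V\ge\la}.\label{eq:quantile2}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Entropy inequalities for $\nu$.} Let $H_\ka:=\av{\nu,(\xi-\ka)_+}$ and $F_\ka:=\av{\nu,(\xi^m-\ka^m)_+}$. We claim that
\begin{equation}\label{eq:mv}
\p_tH_\ka+\div(F_\ka E)+\ka^m\av{\nu,\chi(\xi)(\xi-1)}\le0
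\end{equation}
for every $\ka\ge0$ and every $\chi=\indic_{(\ka,\infty)}+\theta\indic_{\{\ka\}}$ with $\theta\in[0,1]$. For all but countably many $\ka$, we have $\nu(\{\ka\})=0$ a.e., and \eqref{eq:mv} is the limit of \eqref{eq:kruzhkov}. Approaching any $\ka>0$ from the right and from the left gives the cases $\theta=0$ and $\theta=1$, hence all $\theta$. For $\ka=0$, the claim is \eqref{eq:limit}.

\step{Mollification.} We work on a compact time interval in $(0,\infty)$, near which $\nu$ is supported in some $[0,L]$ with $L\ge\la$. Let $\omega_h$ be a standard mollifier in $Z=(t,x)$ and let $\nu^h:=\omega_h\ast\nu$. A superscript $h$ denotes a quantity computed from $\nu^h$. Then \eqref{eq:mv} yields, at almost every point and simultaneously for all $\ka\in[0,L]$ and all $\theta$,
\begin{equation}\label{eq:mvh}
\p_tH^h_\ka+E\cdot\nab F_\ka^h+F^h_\ka(u-1)+\ka^m\av{\nu^h,\chi(\xi)(\xi-1)}\le r^h:=\sup_{\ka'\in[0,L]}|r^h_{\ka'}|,
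\end{equation}
where
\[
r^h_\ka(Z):=\int F_\ka(Z')\,(E(Z')-E(Z))\cdot\nab_x\omega_h(Z-Z')\,dZ'-F^h_\ka(Z)\div E(Z).
\]
As $E\in H^1_{\rm loc}$ and $F_\ka$ is bounded, the commutator lemma \cite[Lemma II.1]{DL} states that $r^h_\ka\to0$ in $L^1$ for each $\ka$. Moreover $|F_\ka-F_{\ka'}|\le|\ka^m-\ka'^m|$. Hence $|r_\ka^h-r^h_{\ka'}|\le|\ka^m-\ka'^m|\,b_h$, where
\[
b_h(Z):=\int|E(Z')-E(Z)|\,|\nab_x\omega_h(Z-Z')|\,dZ'+|\div E(Z)|
\]
is bounded in $L^1$. Using a finite net of values of $\ka$, we conclude that $r^h\to0$ in $L^1$.

\step{Choice of the level.} We have
\begin{equation}\label{eq:legendre}
k_s^h=\min_{\ka\in[0,L]}(H_\ka^h+s\ka),\qquad j_s^h=\min_{\ka\in[0,L]}(F^h_\ka+s\ka^m),
\end{equation}
and both minima are attained at $\ka=w^h_s$. Thus $k_s^h$ and $j_s^h$ are Lipschitz. Fix a point where they are differentiable, and let $\ka$ be the value of $w_s^h$ there. The smooth functions in \eqref{eq:legendre} touch them from above at this point, so that $\p_tk^h_s=\p_tH^h_\ka$ and $\nab j_s^h=\nab F^h_\ka$. Choose $\theta$ such that $\av{\nu^h,\chi}=s$. Then $\av{\nu^h,\chi(\xi)\xi}=k_s^h$. Since $F^h_\ka=j_s^h-s\ka^m$, inequality \eqref{eq:mvh} becomes
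\begin{equation}\label{eq:quantileh}
\p_tk_s^h+\div(j_s^hE)+(w_s^h)^m(k_s^h-su)\le r^h.
\end{equation}
At almost every point, $\nu^h\rightharpoonup\nu$ as $h\to0$. There, $k_s^h\to k_s$, $j_s^h\to j_s$ and
\[
w_s\le\liminf w_s^h\le\limsup w_s^h\le V.
\]
As $k_s-su\ge0$, Fatou's lemma gives \eqref{eq:quantile}.

\step{Truncation.} The two integrals in \eqref{eq:quantile2}, computed from $\nu^h$, are the minima over $\ka\in[\la,L]$ of $H^h_\ka+s(\ka-\la)$ and $F^h_\ka+s(\ka^m-\la^m)$. These are attained at $\max(w^h_s,\la)$, and we repeat the previous step. Where $w_s^h<\la$, the left-hand side of \eqref{eq:quantile2} for $\nu^h$ is at most $r^h$, by \eqref{eq:mvh} with $\ka=\la\ge1$. Where $w_s^h\ge\la$, it is at most
\[
r^h-(w_s^h)^m(k_s^h-su)-s\la^m(u-1)\le r^h+L^m|u^h-u|+s\la^m.
\]
We let $h\to0$ as before.
\end{proof}

\subsection{Dissipation estimates}

Set $D:=k_{1/2}-u/2$ and $J:=j_{1/2}-\sigma/2$. Since $w_{1/2}$ is a median of $\nu$,
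\begin{equation}\label{eq:D}
2D=\int_0^1|w_s-w_{1/2}|\,ds=\min_{\ka\geq0}\av{\nu,|\xi-\ka|},\qquad2J=\int_0^1|w_s^m-w_{1/2}^m|\,ds.
\end{equation}
In particular $2D\le u$ and $\av{\nu,|\xi-u|}\le4D$. By \eqref{eq:quantile} and \eqref{eq:limit}, the function $G_s:=k_s-su\geq0$ satisfies
\begin{equation}\label{eq:G}
\p_tG_s+\div\big((j_s-s\sigma)E\big)+w_s^mG_s\le0.
\end{equation}
Let $\mathcal T$ be the set of Lebesgue points of $t\mapsto D(t)\in L^1(\T^d)$. Taking $s=1/2$, we get for $\tau<t$ in $\mathcal T$ and Lipschitz $\varphi\ge0$
\begin{equation}\label{eq:Dweak}
\int D(t)\varphi(t)\,dx\le\int D(\tau)\varphi(\tau)\,dx+\int_\tau^t\!\int(D\,\p_t\varphi+JE\cdot\nab\varphi).
\end{equation}
The damping term in \eqref{eq:G}, used for all small $s$ at once, gives the following gain.

\begin{prop}\label{prop:gain}
We have $\displaystyle\int_0^\infty\!\!\int_{\T^d}\big(D^{m+1}+J^{1+1/m}\big)\,dx\,dt\le C$.
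\end{prop}

\begin{proof}
Since $0\le\int G_s\,dx\le1$, integrating \eqref{eq:G} gives $\iint w_s^mG_s\le1$ for each $s$. Fix $0<\gamma<\min(m,1/m)$ and let
\[
Y:=\int_0^{1/2}s^{\gamma-1}w_s^mG_s\,ds.
\]
Then $\iint Y\le1/\gamma$, and it suffices to prove that $D^{m+1}+J^{1+1/m}\le CY$ pointwise.

Write $c=w_{1/2}$ and let $s\le1/2$. By concavity in $s$, we have $G_s\ge2sD$. Also $u\le c+2D$, so that $G_s\ge s(w_s-u)\ge s(w_s-c)-G_s$. Therefore
\begin{equation}\label{eq:Y}
c^mD+\int_0^{1/2}s^\gamma w_s^m(w_s-c)\,ds\le CY.
\end{equation}
For $0\le a\le b$, we have $b(b^m-a^m)\le Cb^m(b-a)$, whence
\begin{equation}\label{eq:elem}
(b-a)^{m+1}+(b^m-a^m)^{1+1/m}\le Cb^m(b-a).
\end{equation}
We split the integrals in \eqref{eq:D} at $s=1/2$. The functions $s^{-\gamma/m}$ and $s^{-\gamma m}$ are integrable, so H\"older's inequality and \eqref{eq:elem} give
\[
\Big(\int_0^{1/2}(w_s-c)\,ds\Big)^{m+1}+\Big(\int_0^{1/2}(w_s^m-c^m)\,ds\Big)^{1+1/m}\le C\int_0^{1/2}s^\gamma w_s^m(w_s-c)\,ds.
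\]
By Jensen's inequality and \eqref{eq:elem}, the corresponding quantity on $(1/2,1)$ is at most $Cc^m\int_{1/2}^1(c-w_s)\,ds\le Cc^mD$. We conclude with \eqref{eq:Y}.
\end{proof}

We now fix times $\tau_i\in\mathcal T$, $\tau_i\to0$, such that $D(\tau_i)$ converges weakly-$*$ to a measure $D_0$.

\begin{lemma}\label{lem:initial}
If the approximation is admissible, then $2D_0\le\mu_{\rm s}$. If moreover $\mu_{\rm s}=0$, then $u(t)\to u_0$ in $L^1$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be smooth on $\T^d$, $\ka\ge0$ and $t\le1$. We use $|\xi-\ka|=2(\xi-\ka)_+-\xi+\ka$, together with \eqref{eq:visc}, \eqref{eq:kruzhkov} and Proposition \ref{prop:bounds}(iii), to get
\[
\int\varphi\,|u_n(t)-\ka|\,dx\le\int\varphi\,|u_{0,n}-\ka|\,dx+C_{\varphi,\ka}\,t^{\al/m}.
\]
By admissibility, $|u_{0,n}-\ka|=u_{0,n}+\ka-2\min(u_{0,n},\ka)$ converges weakly-$*$ to $|u_0-\ka|\,dx+\mu_{\rm s}$. In view of \eqref{eq:D}, we obtain $2D_0\le|u_0-\ka|\,dx+\mu_{\rm s}$. Since this holds for all rational $\ka\geq0$, the absolutely continuous part of $D_0$ vanishes, and $2D_0\le\mu_{\rm s}$.

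If $\mu_{\rm s}=0$, lower semicontinuity gives $\limsup_{t\to0}\int\varphi|u(t)-\ka|\le\int\varphi|u_0-\ka|$. For a smooth partition of unity $(\varphi_l)$ and constants $\ka_l\geq0$, it follows that
\[
\limsup_{t\to0}\|u(t)-u_0\|_{L^1}\le2\sum_l\int\varphi_l\,|u_0-\ka_l|\,dx.
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\section{Existence of entropy solutions}\label{sec:existence}

In the first two subsections $d\ge2$. For $y>0$, we introduce the regularized potential
\[
W_\mu(y,x):=\int_{\T^d}\frac{d\mu(z)}{(y+|x-z|)^{d-1}}.
\]
It is continuous, and it increases to $I\mu(x)$ as $y\downarrow0$.

\subsection{A pointwise bound on the field}

\begin{lemma}\label{lem:field}
Let $0<t\le1$ and $\La>0$. If $W_\mu(\La t^{1/m},x)\le\La$, then $|E(t,x)|\le C\La$.
\end{lemma}

\begin{proof}
Fix $x$ and $y>0$, and write $B_r=B(x,r)$ and $W(\tau):=W_{u(\tau)}(y,x)>0$. By \eqref{eq:limit}, $W$ is absolutely continuous on $[0,1]$, and
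\begin{equation}\label{eq:Wprime}
|W'|\le C\sum_{r=2^iy,\ i\ge0}r^{-d}\int_{B_r}\sigma|E|\,dz.
\end{equation}
Let $r\ge y$. We have $\int_{B_{2r}}u\le Cr^{d-1}W$. By \eqref{eq:limit} and H\"older's inequality, $\Sigma:=\int_{B_r}\sigma$ satisfies
\[
\Sigma\le CK^mr^d,\qquad\Sigma\le CK^mr^d\Big(\frac W{Kr}\Big)^\beta.
\]
The mass outside $B_{2r}$ creates a field of size at most $CW$ in $B_r$. For the mass inside $B_{2r}$, we use Fubini's theorem and \eqref{eq:riesz} with $f=\sigma\indic_{B_r}$. This gives
\[
\int_{B_r}\sigma|E|\le CW\Sigma+CW(K^mr^d)^{1-1/d}\,\Sigma^{1/d}\le CWK^mr^d\Big(\frac W{Kr}\Big)^\al.
\]
Inserting this in \eqref{eq:Wprime}, we find $|W'|\le CW^{1+\al}K^{m-\al}y^{-\al}$, and so
\[
W(t)^{-\al}\ge W(0)^{-\al}-C\,(t^{1/m}/y)^\al.
\]
Choose $y=C_0\La t^{1/m}$ with $C_0\ge1$ large. Then $W(0)\le\La$ by assumption, and hence $W(t)\le C\La$. Finally, $|E(t,x)|\le CK(t)y+CW(t)\le C\La$.
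\end{proof}

\subsection{A well-chosen test function}

We need a cutoff that equals one wherever Lemma \ref{lem:field} fails to bound the field by $C\La$, and whose cost against $D$ and $J$ does not depend on $\La$. Let $C_1:=2^{d-1}$.

\begin{lemma}\label{lem:test}
For each $\La\ge1$ there is a set $O_\La\subset\T^d$, with $|O_\La|\le C/\La$, having the following property. For every $\tau>0$, there is a Lipschitz function $\psi:[0,\infty)\times\T^d\to[0,1]$ such that
\begin{enumerate}[label=\roman*.]
\item $\psi(t,x)=0$ if $x\notin O_\La$;
\item $\psi(t,x)=1$ if $t\ge\tau$ and $W_\mu(\La t^{1/m},x)\ge C_1\La$;
\item $\|\p_t\psi\|_{L^{1+1/m}}+\La\|\nab\psi\|_{L^{m+1}}\le C$, the norms being taken on $(0,\infty)\times\T^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{A truncated dyadic potential.} Let $Q$ range over the half-open dyadic cubes of $\T^d$, with side $\ell_Q\le1$. Let $\vartheta(z):=\min(1,(2-z)_+)$ and $\phi_Q(x):=\vartheta(\dist(x,Q)/\ell_Q)$. Each point lies in $\supp\phi_Q$ for at most $C$ cubes of each size. Define
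\[
\theta_Q:=\frac{\mu(Q)}{\ell_Q^{d-1}},\qquad S_Q:=\sum_{Q'\supseteq Q}\theta_{Q'},\qquad a_Q:=\min(S_Q,\La)-\min(S_Q-\theta_Q,\La).
\]
Then $0\le a_Q\le\theta_Q$, and $\sum_{Q\ni z}a_Q\le\La$ for every $z$ by telescoping. Hence
\begin{equation}\label{eq:cost}
\sum_Qa_Q^2\,\ell_Q^{d-1}\le\sum_Qa_Q\,\mu(Q)\le\La.
\end{equation}
Let $\mathcal F(y,x)$ be the family of cubes with $\ell_Q\ge y$ and $\phi_Q(x)=1$. It contains the ancestors of its members. We claim that
\begin{equation}\label{eq:lower}
W_\mu(y,x)\ge C_1\La\quad\Longrightarrow\quad\sum_{Q\in\mathcal F(y,x)}a_Q\ge\La.
\end{equation}
The assumption forces $y\le1$. Every $z$ then lies in a cube $Q\in\mathcal F(y,x)$ with $\ell_Q\le2(y+|x-z|)$. Thus $W_\mu(y,x)\le C_1\sum_{\mathcal F}\theta_Q$. If $S_Q\le\La$ for all $Q\in\mathcal F$, then $a_Q=\theta_Q$ on $\mathcal F$ and \eqref{eq:lower} follows. If $S_Q>\La$ for some $Q\in\mathcal F$, then already $\sum_{Q'\supseteq Q}a_{Q'}=\La$.

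\step{Definition of $\psi$.} We keep only the finitely many cubes with $a_Q>0$ and $\ell_Q\ge\La\tau^{1/m}$. For a constant $A\ge1$ to be chosen, we give each of them a slope and a lifetime,
\[
v_Q:=\frac{a_Q}{\ell_Q},\qquad T_Q:=\frac{A\,\ell_Q\,v_Q^{1-m}}{\La}=A\Big(\frac{\ell_Q}\La\Big)^m\Big(\frac{a_Q}\La\Big)^{1-m}.
\]
We then set
\[
\Psi(t,x):=\sum_Qa_Q\,\phi_Q(x)\,\vartheta(t/T_Q),\qquad\psi:=\min\big(1,(4\Psi/\La-1)_+\big).
\]
Let $O_\La:=\{\sum\theta_Q\phi_Q>\La/4\}$, where this sum runs over all dyadic cubes. Its integral is at most $C\sum\ell_Q\mu(Q)\le C$. So $|O_\La|\le C/\La$, and (i) holds.

For (ii), let $t\geq\tau$ and $y=\La t^{1/m}$. A cube $Q\in\mathcal F(y,x)$ with $a_Q>0$ contributes its full weight to $\Psi(t,x)$ unless $t>T_Q$, that is, unless
\[
(y/\ell_Q)^m>A(a_Q/\La)^{1-m}.
\]
This is impossible if $m\ge1$, because $a_Q\le\La$. If $m<1$, it means that $a_Q<\La A^{-1/(1-m)}(y/\ell_Q)^{m/(1-m)}$. The total weight of such cubes is then at most $C\La A^{-1/(1-m)}$, which is less than $\La/2$ for $A=A(d,m)$ large. By \eqref{eq:lower}, we get $\Psi(t,x)\ge\La/2$, which proves (ii).

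\step{Estimate of the derivatives.} Fix $x$. For $i\in\mathbb Z$, let $\mathcal Q_i$ be the family of cubes with $x\in\supp\phi_Q$ and $2^i\le T_Q<2^{i+1}$. Let $b_i:=\max_{\mathcal Q_i}v_Q$, with $b_i=0$ if $\mathcal Q_i$ is empty. Since $\ell_Q=\La T_Qv_Q^{m-1}/A$, at most $C$ cubes of $\mathcal Q_i$ have their slope in a given interval $[2^l,2^{l+1})$. Summing geometric series, we get
\[
\sum_{\mathcal Q_i}v_Q\le Cb_i,\qquad\sum_{\mathcal Q_i}v_Q^m\le Cb_i^m.
\]
Note that $a_Q/T_Q=\La v_Q^m/A$. Therefore, for $2^l\le t<2^{l+1}$,
\[
\La^{-1}|\p_t\Psi|\le C(b_{l-1}^m+b_l^m),\qquad|\nab\Psi|\le C\sum_{i\ge l-1}b_i.
\]
Young's convolution inequality on $\mathbb Z$ gives $\sum_l2^l(\sum_{i\ge l-1}b_i)^{m+1}\le C\sum_i2^ib_i^{m+1}$. It follows that
\[
\int_0^\infty\Big(|\La^{-1}\p_t\Psi|^{1+1/m}+|\nab\Psi|^{m+1}\Big)dt\le C\sum_{Q:\,x\in\supp\phi_Q}T_Qv_Q^{m+1}=\frac{CA}\La\sum_{Q:\,x\in\supp\phi_Q}\frac{a_Q^2}{\ell_Q}.
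\]
We integrate in $x$ and use \eqref{eq:cost} to obtain (iii).
\end{proof}

\subsection{A compactness result}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
By the definition of $\nu$, and since $\|u_n(t)-u(t)\|_{L^1}\le2$ near $t=0$,
\begin{equation}\label{eq:limD}
\lim_{n\to\infty}\int_0^T\|u_n-u\|_{L^1}\,dt=\int_0^T\!\!\int\av{\nu,|\xi-u|}\le4\int_0^T\!\!\int D.
\end{equation}
By \eqref{eq:Dweak}, $\int D(t)\,dx$ is nonincreasing on $\mathcal T$. It is thus enough to bound it for $t\in\mathcal T$, $t\le1$.

\step{The case $d\ge2$.} Let $\La\ge1$ and $\tau=\tau_i<t$, and let $\psi$ be given by Lemma \ref{lem:test}. Almost everywhere in $(\tau,t)\times\T^d$ where $\nab\psi\ne0$, we have $\psi<1$. By (ii), Lemma \ref{lem:field} applies at such points with $C_1\La$ in place of $\La$, so that $|E|\le C\La$. We take $\varphi=1-\psi$ in \eqref{eq:Dweak}. By (i), (iii) and H\"older's inequality,
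\[
\int D(t)\,dx\le\int D(\tau_i)(1-\psi(\tau_i))\,dx+R_\La,
\]
where
\[
R_\La:=K(t)|O_\La|+C\|D\|_{L^{m+1}((0,1)\times O_\La)}+C\|J\|_{L^{1+1/m}((0,1)\times O_\La)}.
\]
Fix $y>0$ and consider the closed set $\Gamma_y:=\{W_\mu(y,\cdot)\le C_1\La\}$. As soon as $\La\tau_i^{1/m}\le y$, property (ii) gives $1-\psi(\tau_i)\le\indic_{\Gamma_y}$. Letting $i\to\infty$, we find $\int D(t)\le D_0(\Gamma_y)+R_\La$. The sets $\Gamma_y$ decrease to $\{I\mu\le C_1\La\}$ as $y\downarrow0$. By Proposition \ref{prop:gain}, $R_\La\to0$ as $\La\to\infty$. With Lemma \ref{lem:initial}, we arrive at
\[
\int D(t)\,dx\le D_0(\{I\mu<\infty\})\le\frac12\,\mu_{\rm s}(\{I\mu<\infty\}),
\]
and \eqref{eq:limD} concludes.

\step{The case $d=1$, $m\ne1$.} We use Tartar's argument \cite{Ta}. Let $\eta=\xi^2/2$ and $q=\frac m{m+1}\xi^{m+1}$. By \eqref{eq:viscentropy}, $\ep_n|\p_xu_n|^2$ is bounded in $L^1_{\rm loc}((0,\infty)\times\T)$. The locally bounded fields $(u_n,u_n^mE_n)$ and $(\eta(u_n),q(u_n)E_n)$ therefore have space-time divergences which are sums of a null sequence in $H^{-1}_{\rm loc}$ and a bounded sequence in $L^1_{\rm loc}$. By Murat's lemma \cite{Mu}, these divergences are precompact in $H^{-1}_{\rm loc}$. The div-curl lemma then gives, almost everywhere,
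\[
E\iint\Big[(\xi-\xi')\big(q(\xi)-q(\xi')\big)-\big(\eta(\xi)-\eta(\xi')\big)(\xi^m-\xi'^m)\Big]d\nu(\xi)\,d\nu(\xi')=0.
\]
The bracket equals $\frac m2\int_{\xi'}^\xi\int_{\xi'}^\xi(a-b)(a^{m-1}-b^{m-1})\,da\,db$, which has the strict sign of $m-1$ if $\xi\ne\xi'$. Thus $D=0$ a.e. on $\{E\ne0\}$. On $\{E=0\}$ we have $u-1=\p_xE=0$ a.e., so that $D\le1/2$. Hence $D_0$ is absolutely continuous, and Lemma \ref{lem:initial} forces $D_0=0$. It follows that $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $u_{0,n}=e^{\Delta/n}\mu$ and $\ep_n=1/n$. If $m\ne1$, Theorem \ref{thm:compactness} shows that $u_n\to u$ in $L^1((0,T)\times\T^d)$. Then $\sigma=u^m$, so \eqref{eq:limit} gives the first two points of Definition \ref{def:sol}. The third is the limit of \eqref{eq:viscentropy}. If $m=1$, then $\sigma=u$ in any case. As $E\in H^1_{\rm loc}$ and $u$ is locally bounded for $t>0$, the solution is renormalized \cite{DL}, which is \eqref{eq:entropy} with equality.

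Points 1, 2 and 4 follow from Proposition \ref{prop:bounds}, the weak convergence of $u_n(t)$, and Lemma \ref{lem:initial}. Since $E\in H^1_{\rm loc}$, we have $\frac d{dt}\mathcal E[u]=-\int u^m|E|^2$ for a.e. $t>0$. Moreover $\mathcal E[u_n(t)]\le\mathcal E[u_{0,n}]\le\mathcal E[\mu]$. By lower semicontinuity, $\mathcal E[u(t)]\to\mathcal E[\mu]$ as $t\to0$, and point 3 follows.
\end{proof}

\section{Persistence of oscillations}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Here $(x,y)$ denotes the first two coordinates, and nothing depends on the others. For $r>0$, let $\rho_r:=e^{r\p_x^2}\rho$, and let $u_{r,n}$ solve \eqref{eq:visc} with
\[
\ep_n=n^{-3},\qquad u_{r,n}(0,x,y)=\rho_r(x)\big(1+\tfrac12\cos2\pi ny\big).
\]
This solution is $1/n$-periodic in $y$. For fixed $r$, the sequence $(u_{r,n})_n$ is a bounded approximation of $\rho_r$. We pass to a subsequence and use the notation of Section \ref{sec:osc}. The Young measure does not depend on $y$, and $E=(e(t,x),0,\dots,0)$ with $|e|\le1$.

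The drift and the source in \eqref{eq:nondiv} are bounded by a constant depending on $r$ but not on $n$. The maximum principle thus gives $u_{r,n}\le2\rho_r(x)+C_rt$. We divide \eqref{eq:quantile} and \eqref{eq:quantile2} by $s$ and let $s\to0$. For $\la\ge1$, with $\eta:=(V-\la)_+$ and $q:=(V^m-\la^m)_+$, we obtain
\begin{equation}\label{eq:V}
\p_tV+\p_x(V^me)\le0,\qquad\p_t\eta+\p_x(qe)\le\la^m\indic_{V\ge\la},\qquad V\le\min(K,\,2\rho_r+C_rt).
\end{equation}
In particular $\int V\,dx\le2$ for a.e. $t$. From now on, constants may depend on $\rho$, but not on $r$.

\subsection{A dispersive estimate}

We first locate a region where the field does not vanish. Let $e_0$ be the primitive of $\rho-1$ with mean zero. It is continuous, because \eqref{eq:logenergy} excludes atoms. Its maximum is positive and is attained at some $x_0\in\supp\rho$. By \eqref{eq:limit}, $\p_te=-\sigma e+\int\sigma e\,dx$, and hence
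\[
\|e(t)-e^{r\p_x^2}e_0\|_{L^1}\le Ct^{\al/m}.
\]
Since $\p_xe\ge-1$, we also have $e(t,x)\ge b^{-1}\int_{x-b}^xe(t,\cdot)-b$ for $b>0$. Hence there are $c_0,t_1>0$ and an open interval $U\ni x_0$ such that
\begin{equation}\label{eq:positive}
e\ge c_0\quad\text{on }(0,t_1)\times U
\end{equation}
for all small $r$. Fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\int\zeta\,d\rho>0$.

\begin{lemma}\label{lem:disp}
As $t\to0$, we have $\int_0^t\!\int\zeta V^{m+1}\,dx\,d\tau\to0$, uniformly for small $r$.
\end{lemma}

\begin{proof}
Let $\varsigma:=\sgn(m-1)$ and $a:=A/\la$, where $A$ is a large constant. We take $\la$ so large that $a<1/2$ and that the $a$-neighborhood of $\supp\zeta$ lies in $U$. Define
\[
\varphi(z):=(1-|z|/a)\,\indic_{0<\varsigma z<a},\qquad\mathcal I_\la(t):=\iint\zeta(x)\,\eta(t,x)\,V(t,x')\,\varphi(x'-x)\,dx\,dx',
\]
so that $\varphi'=\varsigma(\delta_0-a^{-1}\indic_{0<\varsigma z<a})$. We mollify the two differential inequalities in \eqref{eq:V}, combine them, and remove the mollification. Since all factors in $\mathcal I_\la$ are nonnegative, this gives
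\begin{equation}\label{eq:inter}
\mathcal I_\la'\le\iint\zeta(x)\big[\eta(x)(V^me)(x')-(qe)(x)V(x')\big]\varphi'(x'-x)+C\int V^m\indic_{V\ge\la}\,dx.
\end{equation}
The last term accounts for $\zeta'$ and for the source in \eqref{eq:V}.

The Dirac mass in $\varphi'$ contributes $-\int\zeta eP_\la$, where
\[
P_\la:=\la V\,|V^{m-1}-\la^{m-1}|\,\indic_{V>\la}.
\]
By Young's inequality, $P_\la\ge\frac{m-1}m\la q$ if $m>1$, and $P_\la\ge(1-m)\la^m\eta$ if $m<1$. In the rest of the double integral, one of the two terms is nonpositive by \eqref{eq:positive}. As $\int V\le2$, the other one is at most $(2/a)\int\zeta q$ if $m>1$, and at most $(2/a)^m\int\zeta\eta$ if $m<1$. For $A$ large, \eqref{eq:inter} therefore becomes
\[
\mathcal I'_\la+\frac{c_0}2\int\zeta P_\la\,dx\le C\int V^m\indic_{V\ge\la}\,dx\qquad\text{on }(0,t_1).
\]
The function $(1-|z|/a)_+$ has nonnegative Fourier coefficients, and $|\hat\rho_r|\le|\hat\rho|$. So \eqref{eq:V} gives
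\[
\mathcal I_\la(0+)\le4\iint(1-|x-x'|/a)_+\,\rho_r(x)\rho_r(x')\,dx\,dx'\le4\,(\rho\otimes\rho)(\{|x-x'|<A/\la\}).
\]
We integrate in time and sum over $\la=2^l\la_0$, $l\ge0$. Since $V^{m+1}\le CP_\la$ when $2\la\le V<4\la$, and $\int V^m\le2K^{m-\beta}$, we get
\[
\int_0^t\!\!\int\zeta V^{m+1}\le t(2\la_0)^{m+1}+C\sum_\la(\rho\otimes\rho)(\{|x-x'|<A/\la\})+C\int_0^tK^{m-\beta}(1+\log K)\,d\tau.
\]
The series converges by \eqref{eq:logenergy}, and the last integrand is integrable at zero. We choose $\la_0$ large, and then $t$ small.
\end{proof}

\subsection{Failure of compactness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $v=u_{r,n}$ and $E_y:=-\p_y\g\ast v$, and let
\[
X_{r,n}(t):=\int v(t)\,\zeta(x)\cos(2\pi ny).
\]
Then $X_{r,n}(0)=\frac14\int\zeta\rho_r$. By \eqref{eq:visc} and Proposition \ref{prop:bounds}(iii),
\begin{equation}\label{eq:X}
|X'_{r,n}|\le CK^{m-\al}+Cn^2\ep_n+2\pi\int\zeta v^m\,n|E_y|.
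\end{equation}
The function $E_y$ is $1/n$-periodic with mean zero in $y$, and $\Delta E_y=\p_yv$. The Green function of the cylinder $\R\times\T$ thus gives
\[
nE_y(z)=\int_{\R\times\T}\mathcal K(z')\,v(z-z'/n)\,dz',\qquad\mathcal K(x,y):=\frac{\sin2\pi y}{2(\cosh2\pi x-\cos2\pi y)}.
\]
We have $\mathcal K\in L^1(\R\times\T)$ and $a^mb\le a^{m+1}+b^{m+1}$. Hence the last term in \eqref{eq:X} is at most $C\int\zeta v^{m+1}+o(1)$, as $n\to\infty$ with $r$ fixed. Along our subsequence, we deduce
\[
\limsup_{n\to\infty}\,\sup_{\tau\le t}|X_{r,n}(\tau)-X_{r,n}(0)|\le Ct^{\al/m}+C\int_0^t\!\!\int\zeta V^{m+1}.
\]
By Lemma \ref{lem:disp}, there are $t_0\in(0,t_1)$, $r_i\to0$ and $n_i\to\infty$ such that
\begin{equation}\label{eq:osc}
X_{r_i,n_i}(t)\ge\frac18\int\zeta\,d\rho>0\qquad\text{for all }t\le t_0.
\end{equation}
The approximation $(u_{r_i,n_i})_i$ is admissible for $\mu$. Indeed, its data converge weakly-$*$ to $\mu$, and to zero a.e. because $\rho$ is singular.

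Let now $u$ be a weak limit point of this sequence, and $\nu$ an associated Young measure. They do not depend on $y$, and the proof of \eqref{eq:positive} applies to them with $r=0$. Suppose that $u$ is a weak solution. Then $\div((\sigma-u^m)E)=0$ by \eqref{eq:limit}. Testing with $\g\ast u$ gives $\int(\sigma-u^m)|E|^2\,dx=0$ for a.e. $t$. By Jensen's inequality, $\sigma-u^m$ has the sign of $m-1$, and it vanishes only where $\nu$ is a Dirac mass. So the subsequence converges strongly in $L^1$ for $(t,x)\in(0,t_0)\times U$. The Riemann--Lebesgue lemma then contradicts \eqref{eq:osc}.
\end{proof}

\section{Systems of interactions}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Let $M:=\sum_i\int u_{i,0}$ and $L:=\max(M,\max_i\|u_{i,0}\|_{L^\infty})$. We mollify the data, add a viscosity $1/n$, and replace $\xi^{m_i}$ by $A_{i,n}(\xi):=(\xi+1/n)^{m_i}-n^{-m_i}$. This function is smooth on $[0,\infty)$, vanishes at zero, and converges to $\xi^{m_i}$ uniformly on $[0,L]$. In nondivergence form, the source of the $i$-th equation is $A_{i,n}(u_i)(M-\sum_lu_l)$. By the maximum principle, the approximate solutions remain in $[0,L]$ and are global.

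Let $\nu$ be their joint Young measure on $[0,L]^N$. Define $D_i$ and $J_i$ from its $i$-th marginal. As before, the fields converge strongly to $E\in H^1_{\rm loc}$. Inequality \eqref{eq:mv} holds for the $i$-th marginal, with last term $\ka^{m_i}\av{\nu,\chi(\xi_i)(\sum_l\xi_l-M)}$. We repeat the proof of Proposition \ref{prop:quantile} with $s=1/2$. The zeroth-order term in \eqref{eq:quantileh} becomes
\[
\ka^{m_i}\sum_l\Big(\av{\nu^h,\chi(\xi_i)\xi_l}-\frac12u_l\Big),\qquad\text{where }\av{\nu^h,\chi(\xi_i)}=\frac12.
\]
If $c_l$ is a median of the $l$-th marginal of $\nu^h$, then \eqref{eq:D} gives
\[
\av{\nu^h,\chi(\xi_i)\xi_l}-\tfrac12u_l^h=\av{\nu^h,(\chi(\xi_i)-\tfrac12)(\xi_l-c_l)}\ge-D_l^h.
\]
Letting $h\to0$, we obtain
\[
\p_tD_i+\div(J_iE)\le L^{m_i}\sum_lD_l.
\]
The fluxes are bounded and the data converge in $L^1$. The proof of Lemma \ref{lem:initial} therefore shows that $\int D_i(t)\,dx\to0$ as $t\to0$, outside a null set of times. By Gr\"onwall's lemma, all the $D_i$ vanish. The approximate solutions thus converge strongly, and we can pass to the limit in the equations and in the entropy inequalities.
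\end{proof}

\end{document}
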